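# A short proof of the sharp Korenblum principle in the Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wikström proved that if $f,g$ belong to the Fock space and $|f|\le|g|$ outside the unit disk, then $\|f\|\le\|g\|$. He also determined all cases of equality. We prove the full theorem with one application of Pythagoras' theorem on the unit circle and a telescoping sum. The same proof gives the optimal radius and all extremal pairs for every radial weight, which answers a question of Wikström.

## 1. Introduction

The Fock space $F^2$ consists of the entire functions $f(z)=\sum_{k\ge0}a_kz^k$ for which

$$
\|f\|^2=\frac1\pi\int_{\mathbb C}|f(z)|^2e^{-|z|^2}\,dA(z)=\sum_{k\ge0}k!\,|a_k|^2<\infty .
$$

Call $R>0$ *admissible* if $\|f\|\le\|g\|$ whenever $f,g\in F^2$ satisfy $|f|\le|g|$ on $\{|z|>R\}$. The existence of an admissible radius is the Fock analogue of the maximum principle for the Bergman space, conjectured by Korenblum [3] and proved by Hayman [2].

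Schuster [6] showed that $0.54$ is admissible, and Wang [7] improved this to $0.7248$. Wee and Le [8] observed that no $R>1$ is admissible, as the pair $f\equiv R$, $g(z)=z$ shows. They asked whether $R=1$ is admissible. Wikström settled the problem.

**Theorem 1** (Wikström [9, Theorem 1.1]). *Let $f,g\in F^2$, and suppose that $|f(z)|\le|g(z)|$ for $|z|>1$. Then $\|f\|\le\|g\|$. Equality holds if and only if either $f=\eta g$ for a unimodular constant $\eta$, or*

$$
f(z)=c\,(\eta+az),\qquad g(z)=c\,(z+\bar a\eta)\tag{1}
$$

*for some $c\in\mathbb C$, $|\eta|=1$ and $|a|<1$.*

The only previous proof we know is the one in [9]. It splits the sequence of differences of squared moduli of the Taylor coefficients into positive and negative parts. It compares these parts on every circle $|z|=r>1$, using the Schwarz–Pick lemma and two algebraic identities. It then integrates against an auxiliary measure that must satisfy two infinite families of moment inequalities. The equality case needs, in addition, the rigidity statement in the Schwarz–Pick lemma, a factorization of $f$ and $g$, and a second norm computation.

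**What is new.**

1. Section 2 proves all of Theorem 1 without the Schwarz–Pick lemma, the sign splitting, the auxiliary measure or the factorization. We work on the unit circle and show that each tail of the Taylor series of $f$ has mean square at most that of the corresponding tail of $g$. The same inequality forces nontrivial extremal pairs to be linear. The proof uses only Laurent series, Parseval's identity and the maximum modulus principle.

2. Section 3 shows that the same proof determines the optimal radius, and all extremal pairs, for every radial weight. In [9] the optimal radius is found under an additional condition on the weight. That condition holds for non-increasing weights, and for $|z|^{2\beta}e^{-\alpha|z|^2}$ when $-1<\beta\le5.4475\ldots$.

The device of truncating a power series before applying Parseval's identity, and then summing by parts, is classical in the theory of subordination and majorization in the disk. See Rogosinski [5], Clunie [1] and Robertson [4]. We use it at infinity instead of at the origin. Section 4 discusses related results.

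## 2. Proof of Theorem 1

If $g\equiv0$, then $f\equiv0$ and there is nothing to prove. Assume $g\not\equiv0$. Write $f=\sum a_kz^k$ and $g=\sum b_kz^k$, and denote the tails by

$$
f_n=\sum_{k\ge n}a_kz^k,\qquad g_n=\sum_{k\ge n}b_kz^k\qquad(n\ge0).
$$

Let $\mathbb T$ be the unit circle, and put $\|h\|_{\mathbb T}^2=\frac1{2\pi}\int_0^{2\pi}|h(e^{i\theta})|^2\,d\theta$.

**The inequality.** The meromorphic function $\omega=f/g$ is bounded by $1$ on $|z|>1$. Hence it has no poles in $|z|\ge1$, it satisfies $|\omega|\le1$ on $\mathbb T$, and it is holomorphic at $\infty$. Its Laurent series at $\infty$ therefore contains no positive powers of $z$ and converges uniformly on $\mathbb T$.

Since $\omega g=f$, we have

$$
\omega g_n-f_n=(f-f_n)-\omega\,(g-g_n).
$$

The right side contains only powers $z^k$ with $k<n$, so it is orthogonal to $f_n$ on $\mathbb T$. By Pythagoras' theorem,

$$
\|f_n\|_{\mathbb T}^2+\|\omega g_n-f_n\|_{\mathbb T}^2=\|\omega g_n\|_{\mathbb T}^2\le\|g_n\|_{\mathbb T}^2\qquad(n\ge0).\tag{2}
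$$

Since $\|f_n\|_{\mathbb T}^2=\sum_{k\ge n}|a_k|^2$, telescoping gives

$$
\|f\|^2=\|f_0\|_{\mathbb T}^2+\sum_{n\ge2}\bigl(n!-(n-1)!\bigr)\,\|f_n\|_{\mathbb T}^2,\tag{3}
$$

and likewise for $g$. Comparing term by term with (2), we get $\|f\|\le\|g\|$.

**The case of equality.** Suppose $\|f\|=\|g\|$. If $\omega$ is constant, it is unimodular, which is the first alternative. So assume that $\omega$ is not constant.

The coefficients in (3) are positive, so $\|f_n\|_{\mathbb T}=\|g_n\|_{\mathbb T}$ for $n=0$ and for all $n\ge2$. By (2), $f_n=\omega g_n$ on $\mathbb T$ for all $n\ge2$. Subtracting consecutive equations gives $a_n=\omega b_n$ on $\mathbb T$. As $\omega$ is not constant, $a_n=b_n=0$ for $n\ge2$. Thus

$$
f=a_0+a_1z,\qquad g=b_0+b_1z .
$$

It remains to put this pair in the form (1). Let $c=b_1$. Then $c\neq0$, since otherwise $\omega$ would be a bounded polynomial. Let $a=a_1/c=\omega(\infty)$. By the maximum principle, $|a|<1$. The equality for $n=0$, together with $|f|\le|g|$ on $\mathbb T$, gives $|f|=|g|$ on $\mathbb T$. This means that

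$$
|a_0|^2+|a_1|^2=|b_0|^2+|b_1|^2,\qquad a_0\bar a_1=b_0\bar b_1 .
$$

The pairs $(|a_0|^2,|a_1|^2)$ and $(|b_0|^2,|b_1|^2)$ have the same sum and product, so they agree up to order. Since $|a_1|<|b_1|$, we must have $|a_0|=|b_1|$. Hence $a_0=c\eta$ with $|\eta|=1$, and $b_0=a_0\bar a_1/\bar c=c\bar a\eta$. This is (1).

Conversely, equality is clear if $f=\eta g$ with $|\eta|=1$. For the pairs (1), both squared norms equal $|c|^2(1+|a|^2)$. $\qquad\blacksquare$

Every pair (1) satisfies the hypothesis of the theorem, because $|g|^2-|f|^2=|c|^2(1-|a|^2)(|z|^2-1)$.

## 3. All radial weights

The proof used only one property of the numbers $k!$, namely $0!=1!<2!<3!<\cdots$. After a dilation, the moments of every radial weight follow the same pattern.

As in [9], a *radial weight* is a measurable function $W\ge0$ on $[0,\infty)$, not almost everywhere zero, whose moments $m_k=\int_0^\infty t^kW(t)\,dt$ are all finite. Let $F_W^2$ be the space of entire functions $f=\sum a_kz^k$ with

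$$
\|f\|_W^2=\frac1\pi\int_{\mathbb C}|f(z)|^2\,W(|z|^2)\,dA(z)=\sum_{k\ge0}m_k|a_k|^2<\infty .
$$

**Theorem 2.** *Let $W$ be any radial weight, and put $R=\sqrt{m_1/m_0}$. If $f,g\in F_W^2$ and $|f(z)|\le|g(z)|$ for $|z|>R$, then $\|f\|_W\le\|g\|_W$. Equality holds if and only if either $f=\eta g$ for a unimodular constant $\eta$, or*

$$
f(z)=c\,(R\eta+az),\qquad g(z)=c\,(z+R\bar a\eta)\tag{4}
$$

*for some $c\in\mathbb C$, $|\eta|=1$ and $|a|<1$. The radius $R$ cannot be replaced by any larger number.*

*Proof.* We may assume $g\not\equiv0$. The Cauchy–Schwarz inequality gives $m_k^2<m_{k-1}m_{k+1}$ for $k\ge1$. The inequality is strict because $W(t)\,dt$ is not concentrated at a point. So the ratios $m_k/m_{k-1}$ increase strictly, starting from $m_1/m_0=R^2$. The numbers $w_k=m_kR^{-2k}$ therefore satisfy

$$
0<w_0=w_1<w_2<w_3<\cdots .
$$

Put $F(z)=f(Rz)$ and $G(z)=g(Rz)$. These functions are entire, $G\not\equiv0$, and $|F|\le|G|$ on $|z|>1$. Nothing else was used to prove (2), so (2) holds for their tails, with $\omega=F/G$. In place of (3) we have

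$$
\|f\|_W^2=\sum_{k\ge0}w_k\,|a_kR^k|^2=w_0\|F_0\|_{\mathbb T}^2+\sum_{n\ge2}(w_n-w_{n-1})\,\|F_n\|_{\mathbb T}^2,
$$

and likewise for $g$. All the coefficients are positive. Hence $\|f\|_W\le\|g\|_W$, with equality exactly when $\|F_n\|_{\mathbb T}=\|G_n\|_{\mathbb T}$ for $n=0$ and all $n\ge2$.

By the argument in Section 2, this happens exactly when $F$ is a unimodular multiple of $G$ or $(F,G)$ has the form (1). Undoing the dilation and renaming $c$ turns (1) into (4).

Finally, if $\rho>R$, the pair $f\equiv\rho$, $g(z)=z$ of [8] satisfies $|f|\le|g|$ on $|z|>\rho$, while $\|f\|_W^2=\rho^2m_0>m_1=\|g\|_W^2$. $\qquad\blacksquare$

In particular:

- For the weight $|z|^{2\beta}e^{-\alpha|z|^2}$, the optimal radius is $\sqrt{(\beta+1)/\alpha}$ for all $\alpha>0$ and all $\beta>-1$.
- For $W=(2d)^{-1}\mathbf 1_{[1-d,1+d]}$, the optimal radius is $1$ for all $0<d\le1$.

This answers both parts of [9, Question 7.4] affirmatively. Both families contain weights for which the moment criterion of [9] provably cannot reach the optimal radius [9, Propositions 7.2 and 7.3]. Theorem 2 also contains [9, Theorem 1.3 and Corollary 1.4].

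## 4. Related results

None of the following results is used above.

**Majorization in the disk.** If $|f|\le|g|$ throughout the unit disk, then $\sum_{k\le n}|a_k|^2\le\sum_{k\le n}|b_k|^2$ for every $n$; see [4]. Inequality (2) is the exterior counterpart of this classical fact, with the remainder term retained.

**Pairs with equal modulus on the circle.** Wikström [9, Proposition 7.1 and the discussion following it] proved the special case of Theorem 2 in which $|f|=|g|$ on all of $|z|=R$. In that case $f/g$ is a finite Blaschke product in $R/z$, and his proof exchanges its factors one at a time.

**The annulus.** In later work on the Bergman space, Wikström [10, Theorem 1.2] proved the following by using adjoints of multipliers on weighted Hardy spaces of an annulus. If $F=\sum A_kz^k$ and $G=\sum B_kz^k$ are holomorphic in the unit disk, $0<q<1$, and $|F|\le|G|$ on $\sqrt q<|z|<1$, then

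$$
\sum_{k\ge0}\bigl(|B_k|^2-|A_k|^2\bigr)\frac{q^k}{q^k+s}\ge0\qquad(s>0).
$$

The consequence $\|f_n\|_{\mathbb T}\le\|g_n\|_{\mathbb T}$ of (2) can also be recovered as a limit of these inequalities. Take $F(z)=f(z/\sqrt q)$, $G(z)=g(z/\sqrt q)$ and $s=q^{n-1/2}$, multiply by $s$, and let $q\to0$. The direct proof of (2) needs neither these spaces nor a limit, and it supplies the remainder term that decides the case of equality.
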